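\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\thepart}{\Roman{part}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathtt{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\underline{\emph{Step #1:}}\ }

\title[$\mathbb Z/2$-harmonic forms and spinors from one facet]
{Homogeneous $\mathbb Z/2$-Harmonic Forms and Spinors on $\R^4$
from One Facet of a Regular 4-Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Taubes and Wu constructed homogeneous $\mathbb Z/2$ harmonic 1-forms, self-dual
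2-forms and spinors on $\R^4$ that branch along the cones on the 1-skeleta of
five regular 4-polytopes. We give a short proof of their theorem. A boundary
value problem is solved on the cone over a single facet, and the solution is
reflected across the walls. The convexity of this cone takes the place of any
asymptotic analysis at the edges and vertices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Analytic Theory on the Cone over a Facet}

\section{Introduction}

Divergent sequences of solutions to several equations of gauge theory have
renormalized limits that are $\mathbb Z/2$ harmonic forms or spinors. The
homogeneous ones are the local models for the singularities of such limits (see
\cite{T}). We use the definition from \cite{TW}. Here
$\pi:\R^4-\{0\}\to S^3$ is the radial projection, and sections of a Euclidean
line bundle are differentiated in local isometric trivializations.

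\begin{definition}\label{def}
A homogeneous, $\mathbb Z/2$ harmonic form or spinor on $\R^4$ is a triple
$(Z,\I,v)$ of the following sort.
\begin{itemize}
\item $Z$ is the closed cone on a closed, non-empty set $\Gamma\subset S^3$ of
finite 1-dimensional Hausdorff measure.
\item $\I$ is the $\pi$-pull-back of a Euclidean line bundle on $S^3-\Gamma$
that extends over no ball meeting $\Gamma$.
\item $v$ is a non-zero, $\I$-valued harmonic form or spinor on $\R^4-Z$ that
each dilation pulls back to a multiple of itself. Moreover:
\begin{enumerate}[label=\alph*)]
\item $|v|$, extended by zero over $Z$, is H\"older continuous on every ball;
\item $|\nabla v|^2$ has finite integral over $B-Z$ for every ball $B$.
\end{enumerate}
\end{itemize}
\end{definition}

Examples on $\R^3$ were obtained from the symmetries of the Platonic solids by
Taubes and Wu \cite{TW20}, and further ones by Chen and He \cite{CH}. The
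purpose of this paper is to give a new proof of the following 4-dimensional
result, which is Theorem~1.2 of \cite{TW}.

\begin{theorem}[Taubes--Wu]\label{thm}
Let $P\subset\R^4$ be the regular 5-cell, 8-cell, 24-cell, 120-cell or
600-cell, centered at the origin, and let $Z$ be the cone on its edges and
vertices. Then $Z$ is the singular set of a homogeneous, $\mathbb Z/2$ harmonic
1-form, of a homogeneous, $\mathbb Z/2$ harmonic self-dual 2-form, and of a
homogeneous, $\mathbb Z/2$ harmonic self-dual spinor.
\end{theorem}

Part~II records the three facts about these polytopes that are used.

The proof in \cite{TW} lifts the rotation group of each polytope to $\I$ and
studies invariant eigensections on $S^3-\Gamma$. It uses Green's function
bounds, Almgren's frequency function and rescaling limits. The 2-forms require,
in addition, separate mode expansions at the edges and at the vertices.

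The proof below works on the cone over one facet. Section~\ref{sec:cone} rounds
off the corners of this cone, takes an eigenform on the smooth cross-section,
and passes to a limit. Convexity gives one boundary integral a sign, and this
bounds the first derivatives of the resulting form. The form is then reflected
across the walls, picking up the sign $-1$ around each edge because an odd
number of facets meet there. Section~\ref{sec:holder} obtains H\"older
continuity from the mean value inequality. The same argument serves for 1-forms
and for 2-forms, and for all five polytopes.

Several ingredients come from earlier work. The use of the odd order symmetry
about an edge, and the passage from 1-forms to spinors, are from
\cite{TW20,TW}. For two-valued \emph{functions}, the reduction to a single tile
by reflection appears in the work of Franceschini, Mazzeo and Minter
\cite{FMM}, which is the closest antecedent of the present construction. The
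approximation and the estimate in Section~\ref{sec:cone} adapt the classical
proof of regularity on convex domains; see \cite[Chapter 3]{Gr} for functions
and \cite{Mi} for the Gaffney inequality on forms. Section~\ref{sec:holder}
uses a standard decay iteration of De Giorgi type. The contribution here is to
apply reflection and convexity to the first order system itself, which is what
produces the self-dual 2-forms. No result from the works just cited is assumed.
Apart from elementary properties of harmonic functions and Sobolev spaces, the
analysis quotes two textbook facts, both stated in Section~\ref{sec:cone}.

\section{Harmonic Forms on a Cone from Eigenforms on $S^3$}

Throughout, $q\in\{1,2\}$ and $r=|x|$. The formal adjoint of $d$ is
$d^\dagger$, and $\nabla$ is the Euclidean derivative on $\R^4$. A form is
\emph{harmonic} if it is closed and coclosed. The \emph{coefficients} of a form
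on a subset of $\R^4$ are its components in Euclidean coordinates; those of a
harmonic form are harmonic functions. A $q$-form is \emph{$\mu$-homogeneous} if
its coefficients obey $u(tx)=t^\mu u(x)$ for $t>0$. The dilation $x\mapsto tx$
then multiplies it by $t^{\mu+q}$.

\begin{lemma}\label{lem:cone}
Let $\alpha$ be a non-zero $(q-1)$-form on a domain in $S^3$ with
$d^\dagger\alpha=0$ and $d^\dagger d\alpha=\E\alpha$, where $\E>0$. Let
$\kappa$ be the positive root of $\kappa(\kappa+4-2q)=\E$. Then
\begin{equation}\label{eq:w}
w=d(r^\kappa\pi^*\alpha)
 =\kappa r^{\kappa-1}dr\wedge\pi^*\alpha+r^\kappa\pi^*d\alpha
\end{equation}
is a non-zero, harmonic $q$-form on the cone over the domain. It is
$\mu$-homogeneous with $\mu=\kappa-q$, and $-2<\mu<\sqrt{\E}$.
\end{lemma}

\begin{proof}
Only the claim that $w$ is coclosed needs a calculation. Write $\star$ and $*$
for the Hodge stars of $\R^4$ and $S^3$, and omit $\pi^*$. Then
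\[
\star w=\kappa r^{\kappa+4-2q}\,{*\alpha}
 +(-1)^q r^{\kappa+3-2q}\,dr\wedge{*d\alpha}.
\]
The hypotheses say that $d{*\alpha}=0$ and $d{*d\alpha}=(-1)^q\E\,{*\alpha}$.
Therefore
\[
d{\star w}=\bigl(\kappa(\kappa+4-2q)-\E\bigr)\,
 r^{\kappa+3-2q}\,dr\wedge{*\alpha}=0. \qedhere
\]
\end{proof}

\section{The Set $Z$ and the Line Bundle $\I$}\label{sec:bundle}

Fix $P$ and $Z$ as in Theorem~\ref{thm}, and let $G\subset \mathrm O(4)$ be the
full symmetry group of $P$. Call the open cone on the interior of a facet a
\emph{cell}, and the open cone on the interior of a 2-face a \emph{wall}. The
cells and walls partition $\R^4-Z$, and each wall borders exactly two cells.
According to Proposition~\ref{prop:poly} in Part~II:
\begin{enumerate}[label=(P\arabic*)]
\item $G$ acts transitively on the cells.
\item The reflection in the hyperplane spanned by a wall is in $G$, and it
exchanges the two adjacent cells.
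\item Each edge of $P$ lies in an odd number of facets.
\end{enumerate}

To define $\I$, take the product $\R$-bundle over $\overline K-Z$ for each cell
$K$, and glue the two copies over each wall by multiplication by $-1$. Thus a
smooth section of $\I$ is a function on the union of the cells that extends
smoothly across any given wall once its sign is changed on one side. The same
description applies to $\I$-valued forms.

This bundle is pulled back from $S^3-\Gamma$, where $\Gamma=Z\cap S^3$. By
(P3), a small circle linking an edge of $\Gamma$ crosses an odd number of
walls, so $\I$ restricts to it as the M\"obius bundle. Every open ball in $S^3$
that meets $\Gamma$ contains such a circle. Hence $Z$ and $\I$ obey the first
two bullets of Definition~\ref{def}.

The next lemma finds such circles at every point of $Z$ and at every scale.

\begin{lemma}\label{lem:loop}
There exists $c\in(0,1)$ with the following property. For every $z\in Z$ and
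$R>0$, the ball $B_R(z)$ contains a circle that has distance at least $cR$ from
$Z$ and on which $\I$ is non-trivial.
\end{lemma}

\begin{proof}
Since $P$ has finitely many edges, it is enough to treat the points $z$ in the
closed cone $S$ on one edge $e$. Let $N$ be the union of the closed cones on
the facets that contain $e$, and set
$U=\operatorname{int}(N)-\operatorname{span}(S)$. Each of these cones is convex
and contains $S$. So the open set $U$ is mapped into itself by dilations and by
translations by elements of $S$.

Also, $U$ is disjoint from $Z$. Indeed, a face of $P$ is the intersection of
the facets that contain it. So a point of $Z-S$ lies in the closed cone on a
facet that does not contain $e$, and thus not in $\operatorname{int}(N)$.

A small circle $\gamma$ linking $S$ lies in $U$, and $\I$ is non-trivial on it.
After a dilation, $\gamma\subset B_1(0)$. Choose $c\in(0,1)$ so that $U$
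contains the $c$-neighborhood of $\gamma$. Then $z+R\gamma$ lies in $B_R(z)$,
its $cR$-neighborhood lies in $U$, and it is homotopic to $\gamma$ in $U$.
\end{proof}

\section{Equivariant Analysis on One Cell}\label{sec:cone}

Fix a facet $F$. Let $K$ be its cell, let $C=K\cap S^3$, and let $H\subset G$
be the stabilizer of $K$. This section proves the following.

\begin{proposition}\label{prop:cell}
For $q=1$ and for $q=2$, there is a non-zero, harmonic $q$-form $w$ on $K$ that
is $\mu$-homogeneous for some $\mu\ge0$ and has these properties:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $h^*w=\det(h)\,w$ for all $h\in H$.
\item $\int_C\bigl(|w|^2+|\nabla w|^2\bigr)<\infty$.
\item $\int_K\langle w,d\eta\rangle=0$ for every smooth $(q-1)$-form $\eta$
with compact support in $\R^4-\{0\}$.
\end{enumerate}
\end{proposition}

Item (c) is the weak form of the condition that $w$ have no normal component on
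the walls of $K$. The proof uses two standard facts. Here and below, $\nu$ is
the outward unit normal to a boundary and $\iota$ denotes contraction.

\begin{enumerate}[label=(\Alph*)]
\item On a compact, oriented Riemannian manifold with \emph{smooth} boundary,
the space of $L^2$ $q$-forms has an orthonormal basis of eigenforms $\beta$ of
$dd^\dagger+d^\dagger d$ that are smooth up to the boundary and obey
$\iota_\nu\beta=0$ and $\iota_\nu d\beta=0$ there. The eigenvalues are
non-negative and have finite multiplicity \cite[Chapter 5, \S9]{Ta}.
\item On a bounded, convex domain in $\R^3$, one has
$\|f\|_{L^4}\le c_0(\|f\|_{L^2}+\|df\|_{L^2})$, with $c_0$ depending only on an
upper bound for the diameter and a positive lower bound for the volume
\cite[Lemmas 7.12 and 7.16]{GT}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:cell}]
The proof has four steps.

\step{1} This step rounds off the cell. Write
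$K=\{\ell_1>0,\dots,\ell_n>0\}$, with one linear function $\ell_j$ of norm $1$
for each wall of $K$. The group $H$ permutes these functions. For small
$\varepsilon>0$, set
\[
K_\varepsilon=\bigl\{x\in K:\ (\ell_1\cdots\ell_n)^{1/n}(x)-\varepsilon|x|>0
\bigr\}.
\]
The defining function is smooth and concave on $K$. It is positive somewhere,
so it has no critical point on its zero set. Hence $K_\varepsilon$ is a convex,
$H$-invariant cone whose boundary, with the origin removed, is a smooth
hypersurface in $K$. These cones increase to $K$ as $\varepsilon\to0$. The set
$C_\varepsilon=\overline{K_\varepsilon}\cap S^3$ is a compact manifold with
smooth boundary, and its normal $\nu$ is also the normal of $K_\varepsilon$.

\step{2} This step solves the problem on $K_\varepsilon$. Choose a small ball
in $C$ that is disjoint from its images under the non-trivial elements of $H$.
Choose a $(q-1)$-form $\varphi_0$ with compact support in this ball and with
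$d\varphi_0\ne0$, and put
\[
\varphi=\sum_{h\in H}\det(h)\,h^*\varphi_0,\qquad
\Lambda=\|d^\dagger d\varphi\|^2/\|d\varphi\|^2 ,
\]
the norms being $L^2$ norms on $S^3$. Take $\varepsilon$ so small that
$\varphi$ is supported in the interior of $C_\varepsilon$. Use (A) to write
$d\varphi=\sum\beta_\E$ on $C_\varepsilon$, with $\beta_\E$ in the eigenspace
for the eigenvalue $\E$. Since
$\sum\E\|\beta_\E\|^2=\|d^\dagger d\varphi\|^2=\Lambda\sum\|\beta_\E\|^2$,
some component $\beta=\beta_\E$ with $\E\le\Lambda$ is non-zero. The spectral
projections commute with $H$, so $h^*\beta=\det(h)\beta$ for $h\in H$.

Set $\alpha=d^\dagger\beta$. It is non-zero because
$\int\langle\alpha,\varphi\rangle=\int\langle\beta,d\varphi\rangle=\|\beta\|^2$.
Consequently $\E\|\beta\|^2=\|d\beta\|^2+\|\alpha\|^2>0$. Moreover,
\[
d^\dagger\alpha=0,\qquad d\alpha=\E\beta-d^\dagger d\beta,\qquad
d^\dagger d\alpha=\E\alpha .
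\]
For any form $\xi$, the condition $\iota_\nu\xi=0$ says that $*\xi$ pulls back
to zero on the boundary, so it implies that $\iota_\nu d^\dagger\xi=0$.
Applying this to $\beta$ and to $d\beta$ gives $\iota_\nu\alpha=0$ and
$\iota_\nu d\alpha=0$.

Let $w_\varepsilon$ be the form \eqref{eq:w} defined by $\alpha$, scaled so
that $\int_{C_\varepsilon}|w_\varepsilon|^2=1$. By Lemma~\ref{lem:cone}, it is
harmonic and $\mu_\varepsilon$-homogeneous with
$-2<\mu_\varepsilon<\sqrt\Lambda$. It obeys (a), and
\begin{equation}\label{eq:bc}
\iota_\nu w_\varepsilon=0\quad\text{on }\partial K_\varepsilon-\{0\}.
\end{equation}
By Stokes' theorem, it therefore obeys (c) with $K_\varepsilon$ in place of
$K$.

\step{3} This step uses convexity to bound the derivative of $w_\varepsilon$.
At a point of $\partial K_\varepsilon-\{0\}$, choose an orthonormal basis
$e_0=\nu,e_1,e_2,e_3$ with $\nabla_{e_i}\nu=k_ie_i$ for $i=1,2,3$. The
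principal curvatures $k_i$ are non-negative. Differentiating \eqref{eq:bc}
along the boundary gives
$\iota_\nu\nabla_{e_i}w_\varepsilon=-k_i\,\iota_{e_i}w_\varepsilon$. Since
$w_\varepsilon$ is closed,
\[
0=\iota_\nu dw_\varepsilon=\nabla_\nu w_\varepsilon
 -\sum_{a=0}^3e^a\wedge\iota_\nu\nabla_{e_a}w_\varepsilon .
\]
Take the inner product with $w_\varepsilon$. The $a=0$ term drops out by
\eqref{eq:bc}, which leaves
\[
\langle\nabla_\nu w_\varepsilon,w_\varepsilon\rangle
=-\sum_{i=1}^3k_i\,|\iota_{e_i}w_\varepsilon|^2\le0 .
\]
The coefficients of $w_\varepsilon$ are homogeneous harmonic functions, so on
$C_\varepsilon$ they are eigenfunctions of the spherical Laplacian with
eigenvalue $\mu_\varepsilon(\mu_\varepsilon+2)$. Let $\nabla^\perp$ denote the
derivative of the coefficients along $S^3$. Green's formula gives
\begin{equation}\label{eq:key}
\int_{C_\varepsilon}|\nabla^\perp w_\varepsilon|^2
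=\mu_\varepsilon(\mu_\varepsilon+2)
 +\int_{\partial C_\varepsilon}
  \langle\nabla_\nu w_\varepsilon,w_\varepsilon\rangle
\le\mu_\varepsilon(\mu_\varepsilon+2).
\end{equation}
As $\mu_\varepsilon>-2$, this forces $\mu_\varepsilon\ge0$. The radial
derivative of $w_\varepsilon$ on $S^3$ is $\mu_\varepsilon w_\varepsilon$, so
\eqref{eq:key} also bounds $\int_{C_\varepsilon}|\nabla w_\varepsilon|^2$
independently of $\varepsilon$.

\step{4} This step takes the limit. The coefficients of the $w_\varepsilon$ are
harmonic, and bounded in $L^2$ on each compact subset of $K$. So along some
sequence $\varepsilon\to0$, the numbers $\mu_\varepsilon$ converge to some
$\mu\ge0$ and the $w_\varepsilon$ converge smoothly on compact subsets of $K$.
The limit $w$ is harmonic and $\mu$-homogeneous, and it obeys (a). It obeys (b)
by Step~3 and Fatou's lemma.

Radial projection is a bi-Lipschitz map from $F$ to $\overline C$. It
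identifies $C_\varepsilon$ with the convex set
$\overline{K_\varepsilon}\cap F$, which contains a fixed ball of $F$ when
$\varepsilon$ is small. Thus (B) and \eqref{eq:key} bound the $w_\varepsilon$,
extended by zero, in $L^4(C)$. Since they converge pointwise, they converge to
$w$ in $L^2(C)$. Hence $\int_C|w|^2=1$. By homogeneity, they also converge in
$L^2$ on bounded subsets of $K$, so (c) passes to the limit.
\end{proof}

\section{H\"older Continuity Across $Z$}\label{sec:holder}

The following lemma uses no symmetry, and it treats all points of $Z$ alike,
the origin included.

\begin{lemma}\label{lem:holder}
Let $u$ be a section of $\I$ over $\R^4-Z$ with $\Delta u=0$. Suppose that
$u^2+|\nabla u|^2$ has finite integral over $B-Z$ for every ball $B$. Then
$|u|$, extended by zero over $Z$, is H\"older continuous on every ball.
\end{lemma}

\begin{proof}
Write $\rho=\dist(\cdot,Z)$. The proof has three steps.

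\step{1} This step shows that $|u|$ is subharmonic across $Z$. For $\delta>0$,
the function $f=(u^2+\delta^2)^{1/2}$ is smooth on $\R^4-Z$, with
$\Delta f\ge0$ and $|\nabla f|\le|\nabla u|$. Let $\chi_\varepsilon$ be $0$
where $\rho\le\varepsilon$, be $1$ where $\rho\ge2\varepsilon$, and be
$\rho/\varepsilon-1$ in between. As $Z$ lies in finitely many 2-planes, the set
$\{\rho\le2\varepsilon\}$ meets any given ball in volume $O(\varepsilon^2)$. So
$\nabla\chi_\varepsilon$ is bounded in $L^2$ on that ball. For a smooth,
compactly supported function $\phi\ge0$,
\[
\int\chi_\varepsilon f\,\Delta\phi
=\int\chi_\varepsilon\phi\,\Delta f
 +\int\langle\nabla\chi_\varepsilon,\ \phi\nabla f-f\nabla\phi\rangle .
\]
The first term on the right is non-negative. The second tends to zero with
$\varepsilon$ by the Cauchy--Schwarz inequality, because the $L^2$ norm of
$\phi\nabla f-f\nabla\phi$ on $\{\rho\le2\varepsilon\}$ does. Letting
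$\varepsilon\to0$ and then $\delta\to0$ gives $\int|u|\Delta\phi\ge0$.
Therefore, for every $x\notin Z$ and every $R>0$,
\begin{equation}\label{eq:mean}
|u|(x)\le\frac1{\operatorname{vol}(B_R)}\int_{B_R(x)}|u| .
\end{equation}
In particular, $|u|$ is bounded on every ball.

\step{2} This step shows that $|u|$ decays at $Z$. Fix $z\in Z$ and let $M(R)$
be the supremum of $|u|$ on $B_R(z)-Z$. A section of the M\"obius bundle has a
zero. So Lemma~\ref{lem:loop} supplies $y\in B_R(z)$ with $u(y)=0$ and
$\rho(y)\ge cR$. On $B_{cR}(y)$, the section $u$ is an ordinary harmonic
function bounded by $M(4R)$. By the interior gradient estimate,
$|u|\le\frac12M(4R)$ on $B_{\sigma R}(y)$, where $\sigma\in(0,1)$ depends only
on $c$. If $x\in B_R(z)-Z$, then
$B_{\sigma R}(y)\subset B_{3R}(x)\subset B_{4R}(z)$. Applying \eqref{eq:mean}
on $B_{3R}(x)$ gives
\[
M(R)\le\bigl(1-\tfrac12(\sigma/3)^4\bigr)M(4R)=4^{-\theta}M(4R),
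\]
where the equality defines $\theta\in(0,1)$. Iterating this shows that
$|u|\le c_0\rho^\theta$ on any given ball, with $c_0$ depending on $u$ and on
the ball.

\step{3} Let $x$ and $x'$ lie in a given ball. If $|x-x'|<\frac12\rho(x)$, then
Step~2 and the gradient estimate bound $|\nabla u|$ by
$c_0\rho(x)^{\theta-1}$ on the segment between them. Otherwise, both $\rho(x)$
and $\rho(x')$ are at most $3|x-x'|$, and Step~2 applies directly. In either
case, $\bigl||u|(x)-|u|(x')\bigr|\le c_0|x-x'|^\theta$ after increasing $c_0$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

Let $w$ be the $q$-form from Proposition~\ref{prop:cell}. Define $v$ on the
union of the cells by the rule
\[
v=\det(g)\,(g^{-1})^*w\quad\text{on }gK,\qquad g\in G .
\]
This covers every cell by (P1), and it is unambiguous by Item (a) of the
proposition. By construction, $g^*v=\det(g)\,v$ for all $g\in G$.

\medskip\noindent\emph{Part 1:} The form $v$ is a smooth, $\I$-valued harmonic
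form on $\R^4-Z$. By symmetry, it is enough to check this on a small ball $B$
centered on a wall of $K$. Choose Euclidean coordinates in which $K\cap B$ is
the part of $B$ where $x_4>0$, and let $s$ be the reflection
$x_4\mapsto-x_4$. By (P2), $v=-s^*w$ on the other half of $B$. So, in a
trivialization of $\I$ over $B$, the form $v$ is $w$ on one half and $s^*w$ on
the other. This is to say that the coefficients of $w$ not involving $dx_4$ are
extended evenly, and those involving $dx_4$ are extended oddly.

By Item (b) and homogeneity, $w$ is in the Sobolev space $L^2_1(K\cap B)$. Since
$d^\dagger w=0$, integration by parts in Item (c) shows that $\iota_\nu w$ has
zero trace on the wall. Thus the coefficients that are extended oddly have zero
trace, and so the extended form is in $L^2_1(B)$. It is closed and coclosed on
each half of $B$, hence on $B$ as a distribution. By Weyl's lemma it is smooth.

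\medskip\noindent\emph{Part 2:} The form $v$ is $\mu$-homogeneous with
$\mu\ge0$. By Item (b), the integral of $|v|^2+|\nabla v|^2$ over $B_R(0)-Z$ is
therefore at most a constant times $\int_0^R(r^{2\mu}+r^{2\mu-2})r^3\,dr$,
which is finite. So Lemma~\ref{lem:holder} applies to each coefficient of $v$,
and to each constant linear combination of these coefficients. It follows that
conditions a) and b) of Definition~\ref{def} hold for $v$, and for its image
under any constant linear map. Such an image is also homogeneous.

\medskip\noindent\emph{Part 3:} The case $q=1$ gives the required 1-form $v$.
For the spinor, fix a non-zero, constant anti-self-dual spinor $\zeta$, and let
a dot denote Clifford multiplication. The self-dual spinor $v\cdot\zeta$ has
norm $|v||\zeta|$, so it is non-zero. The Dirac operator sends it to
$(dv+d^\dagger v)\cdot\zeta=0$.

For the 2-form, take $q=2$ and set $v^\pm=\frac12(v\pm\star v)$. Both are
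harmonic, because $dv=0$ and $d{\star v}=0$. A reflection $s\in G$ reverses
orientation and obeys $s^*v=-v$, so $|v^+|\circ s=|v^-|$. As $v$ is non-zero,
so is $v^+$.

By Part~2 and Section~\ref{sec:bundle}, the 1-form $v$, the self-dual spinor
$v\cdot\zeta$ and the self-dual 2-form $v^+$ each satisfy
Definition~\ref{def} with the given $Z$ and $\I$. \qed

\part{Polytope Symmetry}

\section{Regular 4-Polytopes and Schl\"afli Symbols}

A \emph{flag} of a convex 4-polytope is a chain consisting of a vertex, an
edge, a 2-face and a facet, each contained in the next. The polytope is
\emph{regular} if its symmetry group acts transitively on flags. The last entry
of its Schl\"afli symbol is the number of facets that contain a given edge. The
symbols are as follows \cite{Co}.

\begin{center}
\begin{tabular}{@{}lccccc@{}}
\toprule
Polytope & 5-cell & 8-cell & 24-cell & 120-cell & 600-cell\\
\midrule
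Schl\"afli symbol & $\{3,3,3\}$ & $\{4,3,3\}$ & $\{3,4,3\}$ & $\{5,3,3\}$ &
$\{3,3,5\}$\\
Facets at an edge & 3 & 3 & 3 & 3 & 5\\
\bottomrule
\end{tabular}
\end{center}

\begin{proposition}\label{prop:poly}
The polytopes in Theorem~\ref{thm} have the properties
\textup{(P1)--(P3)} of Section~\ref{sec:bundle}.
\end{proposition}

\begin{proof}
Property (P1) follows from transitivity on flags, and (P3) is read from the
table. For (P2), let $T$ be a 2-face and let $F$ and $F'$ be the two facets
that contain it. Choose a vertex $p$ and an edge $e$ with $p\in e\subset T$,
and choose $s\in G$ taking the flag $(p,e,T,F)$ to $(p,e,T,F')$. Then $s$ fixes
$p$, the midpoint of $e$ and the centroid of $T$. These three vectors span the
same hyperplane as $T$. Since $s$ is orthogonal and is not the identity, it is
the reflection in this hyperplane, and it exchanges $F$ and $F'$.
\end{proof}

\noindent\emph{Remark.} The sixth regular 4-polytope, the 16-cell, has symbol
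$\{3,3,4\}$. It fails (P3), and the bundle $\I$ of Section~\ref{sec:bundle} is
then trivial. Like \cite{TW}, this paper makes no claim about it.

\end{document}
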